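\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{{\rm d}}
\def\sumint{\hbox{$\sum$}\!\!\!\!\!\!\!\int}

\title{QCD pressure beyond order $g^6$ at finite temperature and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pressure of hot massless QCD is known to order $g^6\ln g$ at finite chemical potentials, and that of pure SU(3) Yang--Mills theory to order $g^6$. We determine the coefficients of $g^7\ln g$ and $g^8\ln^2 g$ for any number of colors and flavors and any fixed $\mu_f/T$, and the coefficient of $g^8\ln g$ in the pure gauge theory. For the difference between the phase-quenched and true pressures we derive the complete $g^8\ln g$ term, together with a contribution of order $g^7$ that is missing from the existing result. The non-logarithmic $g^7$ term of the pressure itself still contains an unknown five-loop number.
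\end{abstract}

\section{INTRODUCTION}

For two decades the weak-coupling expansion of the hot QCD pressure stood at order $g^6\ln g$, both at vanishing \cite{klry} and at finite \cite{avpres} quark chemical potentials. This is the state of affairs reviewed in Ref.~\cite{av}. For pure SU(3) Yang--Mills theory the $g^6$ term is now also available, as the hard four-loop graphs have been evaluated \cite{g6a,g6b} and combined with the non-perturbative magnetic constant \cite{direnzo}. Beyond this order only fragments are known. Ref.~\cite{gms} gives the part of the $g^7$ term that follows from the three-loop Debye mass and lists the other sources of such terms, among them the magnetic coupling and higher-dimensional operators. The sum of the higher soft contributions has been studied on the lattice \cite{hklrs}. To our knowledge, no complete coefficient beyond $g^6$ has been given.

With quarks, the four-loop pressure has been completed at $T=0$ \cite{cold}, but not at high temperature. There the most accurately known quantity is the difference $\Delta p=p_{PQ}-p_{QCD}$ between the phase-quenched and true pressures, which connects QCD to a theory free of the sign problem \cite{mg}. It has been computed to order $g^7$ in Ref.~\cite{gnpss}, where the next order is posed as an open task.

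In this paper we obtain the $g^7\ln g$ and $g^8\ln^2g$ terms of the pressure in full generality, and the $g^8\ln g$ term for both the pure gauge theory and $\Delta p$. We also find an additional $g^7$ term in $\Delta p$. Reading off logarithms from the scale dependence of effective theories is an idea of Braaten and Nieto \cite{bn}, which has been carried to order $g^8\ln g$ in scalar theory \cite{akl}. We first show that in a suitable operator basis only super-renormalizable couplings produce logarithms through order $g^8$. We then treat the hard, soft and ultrasoft scales in turn, computing two new matching coefficients at finite density on the way. The last section collects the results and states what remains unknown.

\subsection{Notation}

The gauge group is SU($N_c$), and there are $n_f$ massless flavors. We write $C_A=N_c$, $d_A=N_c^2-1$, $C_F=d_A/(2N_c)$ and $d^{acd}d^{bcd}=C_D\delta^{ab}$ with $C_D=(N_c^2-4)/N_c$. We work in $d=3-2\e$ spatial dimensions, $g$ is the $\overline{\rm MS}$ coupling at a scale $\Lambda\propto T$, and
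\begin{gather}
\kappa=\frac{1}{(4\pi)^2},\qquad \ell=\ln\frac{\Lambda}{4\pi T},\qquad L=\ell+\gamma,\qquad \aleph(z)=\psi(z)+\psi(z^*),\\
\bar\mu_f=\frac{\mu_f}{2\pi T},\qquad z_f=\frac12-i\bar\mu_f,\qquad u_f=1+12\bar\mu_f^2,\qquad S=\sum_f\bar\mu_f ,
\end{gather}
where $\gamma$ is Euler's constant and $\psi$ the digamma function. The one-loop sum-integrals we need are $I_s=\sumint_Q (Q^2)^{-s}$ and
\begin{equation}
\Pi(P)=\sumint_Q\frac{1}{Q^2(Q-P)^2},\qquad
{\mc T}_{\mu\nu}(P)=\sumint_Q\frac{(2Q-P)_\mu(2Q-P)_\nu}{Q^2(Q-P)^2}-2\delta_{\mu\nu}I_1 .
\label{defs}
\end{equation}
The tensor ${\mc T}$ is transverse, and its trace is ${\mc T}_{\mu\mu}=-P^2\Pi-2(d-1)I_1$.

\section{LARGE $T/\mu$: LOCATING THE LOGARITHMS}

We expand in $g$ at fixed $\mu_f/T$ and continue the series of Ref.~\cite{av} as
\begin{equation}
p_{QCD}=T^4\big[A_0+\dots+A_6g^6+A_7'g^7\ln g+A_7g^7+A_8''g^8\ln^2g+A_8'g^8\ln g+{\mc O}(g^8)\big].
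\end{equation}
As at all lower orders, we rely on the factorization $p_{QCD}=p_E+p_M+p_G$ into the contributions of the scales $2\pi T$, $gT$ and $g^2T$ \cite{bn,klry}. The quantity ${\mc P}=(p_M+p_G)/T$ is the pressure of the three-dimensional theory EQCD \cite{bn,hlp},
\begin{equation}
{\mc L}_E=\tfrac12\Tr F_{ij}^2+\Tr(D_iA_0)^2+m^2\Tr A_0^2+i\eta\Tr A_0^3+\lambda_1(\Tr A_0^2)^2+\lambda_2\Tr A_0^4+\delta{\mc L},
\label{LE}
\end{equation}
which has the gauge coupling $g_E$ and which we renormalize at the same scale $\Lambda$. Both $p_E$ and the parameters of Eq.~(\ref{LE}) come from strict loop expansions. Every logarithm of $g$ therefore arises within ${\mc P}$.

The operators in $\delta{\mc L}$ \cite{chapman} first matter at order $g^7$, so we begin with them. Let $\Delta$ be the dimension of an operator, with $A_0$ and $D_i$ counted as one. If the operator has $n$ fields, its coefficient is at most of order $g_E^nT^{3-\Delta}$. Compared with a gauge vertex with the same number of legs, it is then suppressed by $g_E^2T^{3-\Delta}m^{\Delta-4}\sim g^{\Delta-2}$. The one-loop pressure is of order $m^3$, and each further loop costs $g_E^2/m\sim g$. A graph with $N$ loops and insertions of operators other than the first three of Eq.~(\ref{LE}) is thus of order
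\begin{equation}
g^{\,2+N+\sum_i(\Delta_i-2)} . \label{count}
\end{equation}
By rotational invariance and parity, operators of odd $\Delta$ are odd in $A_0$ and must occur in pairs. Through order $g^8$ this leaves only the following graphs:
\begin{equation}
\begin{array}{c|ccccc}
\{\Delta_i\} & \mbox{none} & \{4\} & \{3,3\} & \{3,5\} & \{6\}\\ \hline
N & 1,\dots,6 & 2,3,4 & 2,3,4 & 2 & 1,2
\end{array}
\label{classes}
\end{equation}

Local field redefinitions do not change the pressure in dimensional regularization. We use them to remove all operators containing $D^2A_0$ or $D_iF_{ij}$ \cite{arzt}. This also disposes of $\Tr F_{ij}[D_iA_0,D_jA_0]$, which an integration by parts turns into a combination of $\Tr (D_iF_{ij})[A_0,D_jA_0]$ and $\Tr[F_{ij},A_0]^2$. With color indices suppressed, the surviving operators are
\begin{equation}
\Delta=5:\quad A_0F^2,\ A_0^5;\qquad\qquad \Delta=6:\quad F^3,\ A_0^2F^2,\ A_0^2(DA_0)^2,\ A_0^6 .
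\end{equation}
Neither operator of dimension five forms a two-loop graph with $\Tr A_0^3$. Those of dimension six have no one-loop graphs. At two loops $A_0^6$ has none either, $F^3$ and $A_0^2F^2$ give scaleless integrals, and $A_0^2(DA_0)^2$ gives products of one-loop tadpoles, which are finite and free of logarithms at $d=3$. In this basis $\delta{\mc L}$ therefore contributes nothing at order $g^7$ and no logarithm at order $g^8$.

The remaining parameters must of course be matched in the same basis. Since $\delta{\mc L}$ now has no quadratic terms, the bare $m^2$ is the pole mass of the static $A_0$ propagator in strict perturbation theory.

\subsection{The hard scales}

We parametrize the couplings as
\begin{align}
m^2&=g^2T^2\big[\alpha_4+\kappa g^2\alpha_6+\kappa^2g^4\alpha_8+\dots\big], &
g_E^2&=g^2T\big[1+\kappa g^2\alpha_7+\kappa^2g^4\alpha_9+\dots\big],\nonumber\\
\eta&=\frac{2g^3T^{3/2}}{3\pi}\big[S+\kappa g^2S_1+\dots\big], &
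(\lambda_1,\lambda_2)&=\kappa g^4T\Big(4,\ \tfrac43(N_c-n_f)\Big)+\dots\,.
\label{params}
\end{align}
The leading terms are known \cite{hlp,avpres}, as are
\begin{equation}
\alpha_4=\frac{C_A}{3}+\frac16\sum_fu_f,\qquad
\alpha_7=\frac{C_A}{3}(22L+1)-\frac23\sum_f\big[2\ell-\aleph(z_f)\big].
\end{equation}
We now compute $S_1$ and the part of $\alpha_8$ that depends on the signs of the $\mu_f$. After that we give $\alpha_8$ and $\alpha_9$ for $n_f=0$.

\paragraph{The cubic coupling.}
Consider a static diagonal background with $gA_0=2\pi T\,{\rm diag}(q_i)$ and $\sum_iq_i=0$, in background Feynman gauge and four-dimensional normalization. A quark of color $i$ then has the shifted chemical potential $\nu_i=\bar\mu_f+iq_i$. The potential of such a background at finite density was studied in Ref.~\cite{kps}; we need its hard part only.

The identity $2P\cdot Q=P^2+Q^2-(P-Q)^2$ reduces the two-loop quark graph to
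\[
\tfrac12 g^2(d-1)\sum_{ij}(1-\delta_{ij}/N_c)\big[F_iF_j-B_{ij}(F_i+F_j)\big].
\]
Here $F_i=-T^2\phi_i/24$ with $\phi_i=1+12\nu_i^2$ is the fermionic tadpole. The bosonic one, without its zero mode, is $B_{ij}=T^2b_{ij}/12$ with $b_{ij}=1+6(q_i-q_j)^2$. Up to a constant, each flavor thus contributes
\begin{equation}
\frac{V_f}{T^4}=-\frac{2\pi^2}{3}\sum_i\big(\nu_i^2+2\nu_i^4\big)
+\frac{g^2}{576}\sum_{ij}\Big(1-\frac{\delta_{ij}}{N_c}\Big)\big[\phi_i\phi_j+2b_{ij}(\phi_i+\phi_j)\big].
\end{equation}
The terms quadratic and cubic in the background are
\begin{equation}
\Big[\frac{2\pi^2}{3}u_f+\frac{g^2}{24}\Big(N_cu_f-2N_c+\frac{3u_f}{N_c}\Big)\Big]\sum_iq_i^2
+i\bar\mu_f\Big[\frac{16\pi^2}{3}+g^2\Big(N_c+\frac1{N_c}\Big)\Big]\sum_iq_i^3 .
\label{V23}
\end{equation}

The one-loop kinetic term is $(1+\kappa g^2w)\Tr(D_iA_0)^2$. Gluons and ghosts contribute $-C_A(28-5d+d^2)I_2/6$ to $\kappa w$ \cite{gms}. Each flavor contributes $(d-1)/3$ times the fermionic $I_2$, which equals $\kappa[1/\e+2\ell-\aleph(z_f)]$. After renormalization,
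\begin{equation}
w=-\frac{C_A}{3}(22L-1)+\frac23\sum_f\big[2\ell-1-\aleph(z_f)\big]. \label{w}
\end{equation}
As a check, we normalize the field and add the gluonic two-loop mass term $\frac23C_A^2\kappa g^4T^2$ \cite{gms}. The quadratic part of Eq.~(\ref{V23}) then gives
\begin{equation}
\alpha_6=\frac23C_A^2+\sum_f\Big[\frac{C_A}{3}(2u_f-1)-C_Fu_f\Big]-w\,\alpha_4 .
\end{equation}
This is the result of Ref.~\cite{avpres}, with its $n_f^2$ term read as a double flavor sum.

Replacing $\bar\mu_f$ by $\nu_i$ in Eq.~(\ref{w}) and expanding to first order in $q_i$ produces the dimension-five operator
\begin{equation}
-\frac{i\kappa g^3}{3\pi T}\sum_f\aleph_f'\;\Tr\big[A_0(D_iA_0)^2\big],\qquad \aleph'_f\equiv\frac{\dd\aleph(z_f)}{\dd\bar\mu_f}.
\end{equation}
Up to a total derivative the trace equals $-\frac12\Tr[A_0^2D^2A_0]$, which our change of basis turns into $-\frac12m^2\Tr A_0^3$. Purely bosonic graphs are even in $A_0$ and do not contribute to $\eta$. Adding the cubic part of Eq.~(\ref{V23}), multiplied by $(1+\kappa g^2w)^{-3/2}$, we obtain
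\begin{equation}
S_1=3S\Big(N_c+\frac1{N_c}-\frac w2\Big)+\frac{\alpha_4}{4}\sum_f\aleph_f' . \label{S1}
\end{equation}
Its scale dependence, $\partial S_1/\partial\ell=(11N_c-2n_f)S$, cancels the running of $g^3$ in $\eta$, as it must.

\paragraph{The sign-dependent part of the mass.}
Split each quark loop into parts even and odd in its chemical potential. By charge conjugation, an odd loop has at least three gluon legs, and the gluon self-energy contains an even number of such loops. They therefore first appear in $m^2$ at three loops, as two triangles that are joined by two gluons and carry one external leg each. In particular $\alpha_4$, $\alpha_6$, $\alpha_7$ and $\alpha_9$ are even in every $\mu_f$.

The polarization tensor of one flavor is $\Pi_{\mu\nu}=g^2[{\mc T}_{\mu\nu}+(K^2\delta_{\mu\nu}-K_\mu K_\nu)\Pi]$, with a fermionic loop momentum in Eq.~(\ref{defs}). A constant $A_0$ shifts the chemical potential, so the odd part of a triangle is $ig\,d^{abc}A_0^c\,\dot\Pi_{\mu\nu}/(4\pi T)$, where the dot denotes $\partial/\partial\bar\mu$. Inserting this twice into the gluon loop $\frac12\Tr\ln(K^2+\Pi)$ gives
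\begin{equation}
m^2_{\rm odd}=\frac{g^2C_D}{8(2\pi T)^2}\sum_{f,f'}\sumint_K\frac{\dot\Pi_{\mu\nu}(K;\bar\mu_f)\,\dot\Pi_{\mu\nu}(K;\bar\mu_{f'})}{K^4}. \label{modd}
\end{equation}

This sum-integral is UV finite, and we evaluate it at $d=3$ in coordinate space, in the manner of Ref.~\cite{az}. Set $2\pi T=1$, $|K_0|=n$ and $\bar\mu=x$. We write $X\leftrightarrow\tilde X$ when
\begin{equation}
X(k)=\frac{g^2}{8\pi^2}\int_0^\infty\!\dd r\,\frac{\sin kr}{k}\tilde X(r),\qquad\mbox{so that}\qquad
\int\!\frac{\dd^3k}{(2\pi)^3}X_1X_2=\frac{g^4}{256\pi^5}\int_0^\infty\!\dd r\,\tilde X_1\tilde X_2 .
\end{equation}
The product of the two quark propagators in coordinate space, summed over $Q_0$, is $T/(4\pi r)^2$ times $e^{-nr}[\cos(2xr)/\sinh r+n]$. With the extra weight $(2Q_0-K_0)^2$ the last factor becomes
\[
\partial_r^2\Big[e^{-nr}\frac{\cos 2xr}{\sinh r}\Big]+ne^{-nr}\Big[\frac{n^2-1}{3}-4x^2\Big].
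\]
We differentiate these with respect to $x$ and use $\Pi_{\mu\mu}=g^2(2K^2\Pi-4I_1)$, where the fermionic tadpole obeys $\dot I_1=-x/(4\pi^2)$. The outcome is
\begin{equation}
\frac{\dot\Pi_{\mu\mu}}{K^2}\leftrightarrow2h,\qquad \dot\Pi_{00}\leftrightarrow\frac{2h'}{r},\qquad
h=2e^{-nr}\sigma_x(r),\qquad \sigma_x(r)=2x-\frac{\sin2xr}{\sinh r}.
\end{equation}

The longitudinal eigenvalue of $\dot\Pi_{\mu\nu}/K^2$ is $\dot\Pi_{00}/k^2\leftrightarrow v$, where $v$ is the bounded solution of $v''=-2h'/r$ with $v(0)=0$. This is $v=2r\int_r^\infty\dd s\,h(s)/s^2$, which satisfies $v-rv'=2h$. Each of the two transverse eigenvalues then corresponds to $(2h-v)/2=-rv'/2$. An integration by parts now shows that the contraction of two such tensors is
\begin{equation}
\int_0^\infty\!\dd r\,\Big[v_1v_2+\frac{r^2}{2}v_1'v_2'\Big]
=\frac12\int_0^\infty\!\dd r\,(v_1-rv_1')(v_2-rv_2')=2\int_0^\infty\!\dd r\,h_1h_2 .
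\end{equation}
For $n=0$ the integrands approach constants exponentially fast. These constants represent the scaleless integral of $1/k^4$ and are to be subtracted, after which no boundary term arises. The sum over $K_0$ turns $e^{-2nr}$ into $\coth r$, and Eq.~(\ref{modd}) becomes
\begin{equation}
\alpha_8^{\rm odd}=C_DR,\qquad R=\sum_{f,f'}\rho(\bar\mu_f,\bar\mu_{f'}),\qquad
\rho(x,y)=2\int_0^\infty\!\dd r\,\big[\sigma_x\sigma_y\coth r-4xy\big]. \label{R}
\end{equation}

With a lower cutoff $\delta\to0$, partial integrations reduce $\rho$ to the cosine transforms $\int_\delta^\infty\dd r\cos(2sr)(\cdots)$ of $1/\sinh r$ and $\coth r-1$. These equal $-\ln2\delta-\gamma-\frac12\aleph(z)$, with $z=\frac12-is$ and $z=1-is$ respectively. The cutoff cancels, and we find
\begin{align}
\rho(x,y)={}&4xy\big[2\gamma-1+\aleph(\tfrac12-ix)+\aleph(\tfrac12-iy)\big]\nonumber\\
&-(x+y)^2\,\aleph(1-ix-iy)+(x-y)^2\,\aleph(1-ix+iy). \label{rho}
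\end{align}
For small arguments $\rho\simeq-4(1+8\ln2)xy$.

There is an independent check. The sum-integral in Eq.~(\ref{modd}) is the mixed derivative of the three-loop vacuum graph with two quark loops. Applying $\partial_x\partial_y$ to the symmetrized summand of the double flavor sum in the coefficient $\alpha_{E3}$ of Ref.~\cite{avpres} indeed returns Eq.~(\ref{rho}).

\paragraph{The pure gauge theory.}
For $n_f=0$ the two-loop gauge coupling is \cite{ls}
\begin{equation}
\alpha_9=\frac{C_A^2}{9}\Big[484L^2+248L+\frac{343}{2}-10\zeta(3)\Big]. \label{a9}
\end{equation}
The bare three-loop pole mass is given in Eq.~(3.3) of Ref.~\cite{gms}. With $G=C_Ag_B^2$ the bare coupling, it reads to sufficient accuracy in $\e$
\begin{align}
m_B^2=(d-1)^2G\Big\{&I_1\Big[1+\frac{11+5\e+2\e^2}{3}GI_2+\frac{242+274\e+955\e^2}{18}G^2I_2^2-\frac{112}{15}G^2I_1I_3\Big]\nonumber\\
&+\e\,G^2\big[(4-7\e)J_{11}-16(1+2\e)J_{12}-(4+2\e)J_{13}\big]\Big\}. \label{mB}
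\end{align}
Only the poles of the three-loop integrals enter. Using $\simeq$ for equality of poles, the first two are
\begin{align}
J_{11}&=\sumint_P\frac{\Pi^2}{P^2}\simeq\kappa^2I_1\Big[-\frac3{\e^2}+\frac{2-12L}{\e}\Big],\nonumber\\
J_{12}&=\sumint_{PQ}\frac{Q_0^2\,\Pi(P)}{P^4Q^2(Q-P)^2}\simeq\kappa^2I_1\Big[\frac1{8\e^2}+\frac{55+24L}{48\e}\Big].
\end{align}
The pole of the third one has recently been corrected \cite{bcgs,gs}. Since our result depends on it, we rederive it here.

Averaging over $Q\to P-Q$ and using Eq.~(\ref{defs}) gives
\begin{align}
J_{13}&=\sumint_{PQQ'}\frac{[(Q-Q')^2]^2}{P^6Q^2(Q-P)^2Q'^2(Q'-P)^2}\nonumber\\
&=\frac14J_{11}+\frac14\sumint_P\frac{{\mc T}_{\mu\nu}^2}{P^6}-2I_1\sumint_P\frac{\Pi}{P^4}+(5-d)I_1^2I_3 .
\end{align}
At two loops one has $\sumint\Pi/P^2=0$ and $\sumint\Pi/P^4=-I_2^2/[(d-2)(d-5)]$ \cite{dns}. Let $\Theta_{\mu\nu}=P^2\delta_{\mu\nu}-P_\mu P_\nu$ and let ${\mc T}_0=-\kappa\Theta/(3\e)$ be the pole of ${\mc T}$. We split ${\mc T}^2=2{\mc T}_0{\mc T}-{\mc T}_0^2+({\mc T}-{\mc T}_0)^2$. The first two terms integrate to $4(d-1)\kappa I_1I_2/(3\e)$ and $-d\kappa^2I_1/(9\e^2)$.

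The third term has a finite integrand, so its poles come from the two ends of the $P$ integration. At large $P$,
\[
{\mc T}\to-\Theta\Big[\frac{\kappa}{d}\Big(\frac1\e+2\Big)\Big(\frac{\Lambda^2}{P^2}\Big)^{\e}+\frac{2I_1}{P^2}\Big],\qquad
\int_{P>\Lambda}\frac{(\Lambda^2/P^2)^{j\e}}{P^4}=\frac{\kappa\,(1+\e+\dots)}{(j+1)\e}.
\]
At $P_0=0$ and small $p$, we have $({\mc T}-{\mc T}_0)_{ij}\to-\Theta_{ij}[T/(16p)+2\kappa L/3]$, and the cross term in its square diverges logarithmically. In the order just listed, the four contributions are
\begin{equation}
\sumint_P\frac{{\mc T}_{\mu\nu}^2}{P^6}\simeq\kappa^2I_1\Big[\Big(\frac8{3\e^2}+\frac{16L-8}{3\e}\Big)+\Big(-\frac1{3\e^2}+\frac2{9\e}\Big)
+\Big(-\frac2{\e^2}+\frac{14}{3\e}\Big)-\frac{4L}{\e}\Big],
\end{equation}
and hence
\begin{equation}
J_{13}\simeq\kappa^2I_1\Big[-\frac5{3\e^2}+\frac{1-120L}{18\e}\Big].
\end{equation}

We insert these poles in Eq.~(\ref{mB}), together with
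\[
\frac1G=\frac{1}{C_Ag^2}+\frac{11\kappa}{3\e}+\frac{17\kappa^2C_Ag^2}{3\e},\qquad
(d-1)^2I_1=\frac{T^2}{3}\big[1+2\e(\ell+Z_1)\big],\qquad Z_1=\frac{\zeta'(-1)}{\zeta(-1)} .
\]
The remaining pole is exactly that of the EQCD mass counterterm, $-\frac{10}{3\e}\kappa^2C_A^3g^6T^2[1+2\e(L-1)]$ \cite{gms}. Subtracting the counterterm leaves
\begin{equation}
\alpha_8=\frac{C_A^3}{27}\Big[484L^2+244L-180(\ell+Z_1)+\frac{683}{2}-\frac{56}{5}\zeta(3)\Big]. \label{a8}
\end{equation}
This differs from Eq.~(3.10) of Ref.~\cite{gms} in two places. The term $-34\zeta(3)/5$ is absent, because our basis has no operator $(D^2A_0)^2$. The constant $731/2$ has become $683/2$, a change of about 7\%, which is the size of the correction reported in Ref.~\cite{bcgs}.

\subsection{The soft scales}

We are left with the first three classes of graphs in Eq.~(\ref{classes}). The sum $p_M+p_G$ is independent of the scale $\Lambda_M$ that separates its two parts, and we choose $\Lambda_M=2m$. The only logarithm that can occur in $p_M$ is then
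\begin{equation}
L_m=\ln\frac{\Lambda}{2m}=-\ln g+\ell_0+{\mc O}(g^2),\qquad \ell_0=\ln\frac{\Lambda}{2T\sqrt{\alpha_4}} . \label{Lm}
\end{equation}

Without $\delta{\mc L}$, EQCD is super-renormalizable. The only running parameter is $m^2$. Its running cannot involve $\eta^2$, which has dimension three, and it vanishes for $\lambda_1=\lambda_2=0$ \cite{klry2}. Moreover, the total derivative $\Lambda\,\dd{\mc P}/\dd\Lambda$ is a vacuum divergence and hence a polynomial in $m^2$ and the couplings. A term with no $\lambda_i$ and a negative power of $m$ can therefore not depend on $L_m$. This covers the five- and six-loop terms $g_E^8/m$ and $g_E^{10}/m^2$, as well as $\eta^2g_E^2/m$ and $\eta^2g_E^4/m^2$.

The remaining terms with $\eta=0$ were computed in Ref.~\cite{klry2} for $\lambda_2=0$, and group theory supplies their dependence on $\lambda_2$. Write the quartic interaction as $W^{abcd}A_0^aA_0^bA_0^cA_0^d$ with a totally symmetric $W$. In a graph of order $\lambda_i g_E^4$ or lower, $W$ is contracted with Kronecker deltas and at most four structure constants. Color bubbles and triangles reduce to factors of $C_A$, and color trees vanish upon symmetrization. The only other possibility is the box, whose symmetric part is the adjoint tensor $d_A^{abcd}$. Just two invariants thus occur,
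\begin{align}
W^{aabb}&=\frac{d_A}{12}\lambda_S, & \lambda_S&=(N_c^2+1)\lambda_1+\frac{2N_c^2-3}{N_c}\lambda_2,\\
W^{abcd}d_A^{abcd}&=\frac{d_AC_A^2}{24}\lambda_A, & \lambda_A&=5\lambda_1+\frac{N_c^2+6}{2N_c}\lambda_2 .
\end{align}
Here we used $d_A^{aabb}=\frac56d_AC_A^2$ and, for the symmetrized fundamental trace, $d_F^{abcd}d_A^{abcd}=d_AN_c(N_c^2+6)/48$. The two invariants depend differently on $N_c$ already at $\lambda_2=0$, so their coefficients can be read separately from Eqs.~(6.6) and (6.9) of Ref.~\cite{klry2}. By Eq.~(\ref{params}), at leading order $\lambda_{S,A}=\kappa g^4T\,b_{S,A}$ with
\begin{equation}
b_S=\frac{20}{3}N_c^2-\frac{4(2N_c^2-3)}{3N_c}n_f,\qquad b_A=20+\frac{2(N_c^2+6)(N_c-n_f)}{3N_c}. \label{bS}
\end{equation}

Adding the sunset graph with two cubic vertices, we arrive at
\begin{align}
\frac{p_M}{d_AT}={}&\frac{m^3}{12\pi}-\kappa C_Ag_E^2m^2\Big(L_m+\frac34\Big)-a_3\frac{C_A^2g_E^4m}{(4\pi)^3}+a_E\kappa^2C_A^3g_E^6L_m\nonumber\\
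&+\frac{C_Ag_E^2\lambda_Sm}{(4\pi)^3}\Big(L_m+\frac14\Big)
-\kappa^2C_A^2g_E^4\Big[\lambda_S\Big(L_m^2+\frac{L_m}2\Big)-\lambda_A\Big(1-\frac{\pi^2}8\Big)L_m\Big]\nonumber\\
&-\frac3{16}\kappa C_D\eta^2\,(L_m+k\,t)+\dots\,,\qquad\qquad t\equiv\frac{C_Ag_E^2}{4\pi m}.
\label{pM}
\end{align}
Through order $g^8$ the omitted terms are free of logarithms, and the only one of order $g^7$ is the five-loop term $g_E^8/m$. The constants are
\begin{equation}
a_3=\frac{89}{24}+\frac{\pi^2}6-\frac{11}6\ln2,\qquad a_E=\frac{43}3-\frac{27\pi^2}{32},\qquad a_G=\frac{43}{12}-\frac{157\pi^2}{768}.
\end{equation}
For general $\Lambda_M$ the $g_E^6$ term contains $a_EL_m-a_G\ln(\Lambda_M/2m)$ \cite{klry}, and Ref.~\cite{klry2} quotes it at $\Lambda_M=\Lambda$. The number $k\approx3.991$ is taken from the three-loop EQCD graphs of Ref.~\cite{gnpss}, Eq.~(8), and it enters no logarithmic coefficient.

As a check, the known running $\Lambda\,\dd m^2/\dd\Lambda=-2\kappa C_Ag_E^2\lambda_S+{\mc O}(\lambda_i^2)$ \cite{gms}, applied to the first line of Eq.~(\ref{pM}), cancels the $\Lambda$ dependence of both $\lambda_S$ terms in the second line.

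\subsection{The ultrasoft scales}

Integrating out $A_0$ gives three-dimensional pure Yang--Mills theory with the coupling \cite{gio,ls}
\begin{equation}
g_M^2=g_E^2\Big[1-\frac{t}{12}-\frac{17t^2}{288}+\dots\Big],\qquad\mbox{so that}\qquad
g_M^6=g_E^6\Big[1-\frac t4-\frac{5t^2}{32}+\dots\Big]. \label{gM}
\end{equation}
The couplings $\lambda_i$ and $\eta$ and the operators in $\delta{\mc L}$ change this only at relative order $g^4$ or higher. The higher-dimensional operators of the magnetic theory are suppressed by $(g_E^2/m)(g_M^2/m)^2\sim g^3$ and first enter the pressure at order $g^9$.

To our accuracy the magnetic theory thus has a single parameter and a single vacuum divergence \cite{klry}. At $\Lambda_M=2m$ its pressure is
\begin{equation}
\frac{p_G}{d_AT}=\kappa^2C_A^3g_M^6\Big[a_G\ln\frac{m}{C_Ag_M^2}+B_G\Big],\qquad
\ln\frac{m}{C_Ag_M^2}=-\ln g+\ln\frac{\sqrt{\alpha_4}}{C_A}+{\mc O}(g). \label{pG}
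\end{equation}
The non-perturbative constant $B_G$ never multiplies $\ln g$ at these orders.

\section{RESULTS: ORDERS $g^7$ AND $g^8\ln g$}

It remains to insert Eqs.~(\ref{params}), (\ref{Lm}) and (\ref{gM}) in the sum of Eqs.~(\ref{pM}) and (\ref{pG}). At order $g^6\ln g$ this gives
\[
A_6'=d_A\kappa^2\big[C_A(\alpha_6+\alpha_4\alpha_7)-(a_E+a_G)C_A^3+\tfrac43C_DS^2\big],
\]
in agreement with Ref.~\cite{avpres}. The next three logarithmic coefficients are
\begin{align}
A_7'&=-\frac{d_AC_A}{(4\pi)^5}\Big[b_S\sqrt{\alpha_4}-\frac{a_GC_A^3}{4\sqrt{\alpha_4}}\Big], \label{A7p}\\
A_8''&=-\frac{d_AC_A^2}{(4\pi)^6}\,b_S, \label{A8pp}\\
A_8'&=\frac{d_A}{(4\pi)^6}\Big\{C_A(\alpha_8+\alpha_6\alpha_7+\alpha_4\alpha_9)-3(a_E+a_G)C_A^3\alpha_7+\frac{5a_GC_A^5}{32\alpha_4}\nonumber\\
&\qquad\qquad+C_A^2\Big[b_S\Big(2\ell_0+\frac12\Big)-b_A\Big(1-\frac{\pi^2}8\Big)\Big]+\frac83C_DSS_1\Big\}. \label{A8p}
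\end{align}
Eqs.~(\ref{A7p}) and (\ref{A8pp}) are fully explicit for all $N_c$, $n_f$ and $\mu_f/T$. The non-logarithmic term of order $g^7$ is
\begin{align}
A_7=\frac{d_A}{(4\pi)^5\sqrt{\alpha_4}}\Big\{&\frac{\alpha_6^2+4\alpha_4\alpha_8}{8}-\frac{a_3C_A^2}{2}(\alpha_6+4\alpha_4\alpha_7)+C_Ab_S\alpha_4\Big(\ell_0+\frac14\Big)\nonumber\\
&-\frac43kC_AC_DS^2+C_A^4\Big[B_5-\frac{a_G}4\ln\frac{\sqrt{\alpha_4}}{C_A}\Big]\Big\}. \label{A7}
\end{align}
The number $B_5$ is the sum of $a_G/12-B_G/4$ and the unknown five-loop constant of EQCD. It can depend on $N_c$, but not on $n_f$ or the $\mu_f$.

\subsection{Pure Yang--Mills theory}

For $n_f=0$, Eqs.~(\ref{a9}) and (\ref{a8}) make $A_8'$ explicit as well. Setting $N_c=3$, $\Lambda=2\pi T$ and $a=\alpha_s/\pi=g^2/(4\pi^2)$, we find
\begin{align}
\frac{p_{YM}}{8\pi^2T^4/45}={}&1-\frac{15}4a+30\,a^{3/2}+(67.5\ln a+237.2)\,a^2-799.1\,a^{5/2}+(-1134.8\ln a+q_c)\,a^3\nonumber\\
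&+(-417.08\ln a+q_7)\,a^{7/2}+(-379.69\ln^2a+1710.4\ln a+q_8)\,a^4+\dots\,.
\end{align}
The first line is from Ref.~\cite{klry}, with $q_c=-3591\pm17\pm250$ from Ref.~\cite{g6a}. The three numerical coefficients in the second line are new, while $q_7$ and $q_8$ are unknown. The SU(3) pressure is thereby complete through order $g^7\ln g$.

\subsection{The phase-quenched difference}

Phase quenching averages every quark loop over the sign of its chemical potential \cite{mg,gnpss}. In Eqs.~(\ref{A7p})--(\ref{A7}) this sets $S$ and $\alpha_8^{\rm odd}$ to zero and changes nothing else. All unknown quantities therefore cancel in the difference, and
\begin{align}
\frac{\Delta p}{d_AC_DT^4}={}&\frac{g^6}{(4\pi)^4}\Big[-\frac43S^2\ln g+C_6\Big]
+\frac{g^7}{(4\pi)^5}\Big[\frac{4kC_AS^2}{3\sqrt{\alpha_4}}-\frac{\sqrt{\alpha_4}}2R\Big]\nonumber\\
&-\frac{g^8\ln g}{(4\pi)^6}\Big[\frac83SS_1+C_AR\Big]+{\mc O}(g^8), \label{dp}
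\end{align}
with $S_1$ and $R$ given by Eqs.~(\ref{S1}), (\ref{R}) and (\ref{rho}). The function $C_6$ was evaluated numerically for equal chemical potentials in Ref.~\cite{gnpss}.

The $g^8\ln g$ term is new, and so is the term proportional to $R$ at order $g^7$. The latter comes from the four-loop graph in which two quark loops exchange three gluons, in the region where exactly one gluon is soft. The $g^7$ coefficient in Eq.~(8) of Ref.~\cite{gnpss} contains only the EQCD graphs with two cubic vertices, so this term has to be added to it.

The effect is not small. For $N_c=n_f=3$ and a common $\mu\ll T$, the coefficient of $a^{7/2}T^2\mu^2$ in $\Delta p$ increases from $48.9$ by $\frac{15}{2}\sqrt{3/2}\,(1+8\ln2)\approx60.1$.

The limit $\mu_f\to0$ of Eq.~(\ref{dp}) also gives the off-diagonal susceptibility $\chi_{ud}=\partial^2p_{QCD}/\partial\mu_u\partial\mu_d$, because $p_{PQ}$ is even in each $\mu_f$. Using $\aleph(z_f)=-2\gamma-4\ln2+14\zeta(3)\bar\mu_f^2+\dots$, we get
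\begin{align}
\chi_{ud}={}&-\frac{32}3d_AC_D\frac{g^6T^2}{(4\pi)^6}\Big\{\big(1+\kappa g^2X\big)\ln\frac1g+{\rm const}
+\frac{g}{4\pi}\Big[\frac{kC_A}{\sqrt{\alpha_4}}+\frac32(1+8\ln2)\sqrt{\alpha_4}\Big]+{\mc O}(g^2)\Big\},\nonumber\\
X={}&C_A(22L+8-24\ln2)-12C_F-2n_f(2L-1+4\ln2)+14\zeta(3)\alpha_4 .
\end{align}
The leading logarithm agrees with Ref.~\cite{bir}.

\subsection{What remains unknown}

Three ingredients have not been determined here. The first is the hard $g^6$ term with quarks. Until it is known, Eqs.~(\ref{A7p}) and (\ref{A8pp}) are exact coefficients for $n_f>0$, but they do not reduce the formal error of the total pressure.

The second is the quark contribution to the sign-even parts of $\alpha_8$ and $\alpha_9$, which is needed to make Eq.~(\ref{A8p}) explicit for $n_f>0$. At $\mu_f=0$ it should be obtainable from Refs.~\cite{ls,chala}, whereas at finite density we know of no result.

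The third is $B_5$, which requires the five-loop vacuum graphs of EQCD with $\eta=\lambda_i=0$ and no higher operators. Eqs.~(\ref{gM}) and (\ref{pG}) provide a test for that computation: its contribution to $p_M/T$ must have the infrared pole $d_AC_A^4g_E^8\,a_G/[32\e\,(4\pi)^5m]$.

\end{document}
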